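\documentclass[a4paper,DIV=12]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title{Dissections of zonotopes\\ into simplices of equal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
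\maketitle

\begin{abstract}
A zonotope is a Minkowski sum of finitely many segments.
Monsky proved that no zonotope in the plane can be cut into an odd number of triangles of equal area,
and Mead proved that the $n$-cube can be cut into $m$ simplices of equal volume only if $n!$ divides $m$.
We show that the common generalization of these theorems is false in every dimension $n\geq3$, and we determine what replaces it.
Let $z(n)$ be $2$ if $n$ is even, $p$ if $n$ is a power of an odd prime $p$, and $1$ otherwise.
The numbers $m$ that occur for $n$-dimensional zonotopes are all but finitely many of the multiples of $z(n)$.
In particular, some zonotope in $\RR^3$ can be cut into an odd number of tetrahedra of equal volume.
Monsky's theorem on centrally symmetric polygons extends to $\RR^n$ exactly when $n$ is even.
\end{abstract}

A square cake can be shared among two, four or six people so that everybody gets a triangle of the same area, but not among three or five.
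In space the restriction is stronger: a cube can be cut into tetrahedra of equal volume only if their number is a multiple of six.

The planar statement survives when the square is replaced by any centrally symmetric convex polygon.
These polygons are the sums of finitely many segments, and such sums in $\RR^n$ are called zonotopes.
Every zonotope can be assembled from parallelepipeds, so one might expect it to obey the same rule as the cube.
In this paper we show that this fails from dimension three on, and we find the possible numbers of simplices up to finitely many exceptions.

\minisec{Previous work}
The theorem on the square is due to Monsky~\cite{Monsky70}.
Mead~\cite{Mead} showed that the $n$-cube can be cut into $m$ simplices of equal volume if and only if $n!$ divides $m$; see also~\cite{BN}.
Stein~\cite{Stein89} conjectured that the parity statement holds for all centrally symmetric polygons, and Monsky~\cite{Monsky90} proved it.
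Praton~\cite{Praton} treated polyominoes.
Stein~\cite{Stein00} also proposed a more general conjecture on polygons whose edge vectors sum to zero in each direction.
Rudenko~\cite{Rudenko} proved it for rational dissections, and Krachun~\cite{Krachun} recently proved it in full.
Apart from the cube theorem, these results are planar.
To our knowledge, it had not been decided in any dimension $n\geq 3$ whether $n!$ divides $m$ for all zonotopes, or even whether $m$ has to be even.

Our construction resembles one from rigidity theory.
Grasegger and Legersk\'y~\cite{GL} partition the edges of a framework of triangles and parallelograms into classes.
They call the framework \emph{walk-independent} if the edge vectors of each class sum to zero along every closed walk.
The placement is then a sum of one placement per class, and the summands can be rotated independently.
This gives their characterization of flexibility.

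\minisec{Our contribution}
We prove that $z(n)$ divides the number of simplices for every $n$-dimensional zonotope, and that every sufficiently large multiple of $z(n)$ occurs (Theorem~\ref{thm:main}).
So at most one prime factor of $n!$ remains.
In even dimension, we prove the parity statement for all centrally symmetric polytopes, convex or not.

Most of the work goes into the construction.
The edges of a zonotope tiled by parallelepipeds fall into classes, its zones, and these are walk-independent in the above sense.
Where~\cite{GL} rotates each class, we replace the vector of each class by an arbitrary one.
This gives many placements of the same tiling, most of them heavily folded.
We show that a folded placement can represent any signed sum of parallelepipeds together with its reflection in the origin.
A rational zonotope can be close to a convex placement in the real topology and close to a folded one in the $p$-adic topology.
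It then inherits a signed dissection from the folded placement, and a topological argument turns this into a true dissection.

We also use Hadwiger's calculus of cylinders~\cite{Hadwiger} and the description of polytopes by chains~\cite{Dupont}.
The divisibility proof uses Lawrence's volume formula~\cite{Lawrence}, and it sorts simplices by the lattice of their edge vectors, as Rudenko~\cite{Rudenko} does for triangles.

\minisec{Structure of the paper}
The remaining paragraphs of this introduction fix the notation.
Section~\ref{sec:results} contains the construction and the main theorem.
The divisibility by $z(n)$ is proved in Section~\ref{sec:sym}.
Section~\ref{sec:app} draws consequences for parity and gives a small example.

\minisec{Preliminaries}
\begin{definition*}
A \emph{polytope} is a finite union of $n$-simplices in $\RR^n$.
It is \emph{rational} if their vertices can be chosen in $\QQ^n$.
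A \emph{dissection} of a polytope $P$ is a finite family of $n$-simplices with disjoint interiors and union $P$; they need not meet face to face.
An \emph{equidissection of size $m$} is a dissection into $m$ simplices of equal volume.
\end{definition*}

We write $\Vol$ for $n!$ times the Lebesgue measure, and
\[
\delta(v_0,\dots,v_n)=\det(v_1-v_0,\dots,v_n-v_0).
\]
A simplex thus has $\Vol=\pm\delta$.
By dividing an edge, a simplex can be cut into any number of simplices of equal volume.
Hence a dissection of $P$ in which all values of $\Vol$ are integers yields an equidissection of size $\Vol P$.

\begin{definition*}
The \emph{zonotope} generated by vectors $g_1,\dots,g_N$ spanning $\RR^n$ is the sum $[0,g_1]+\dots+[0,g_N]$.
The vectors and the zonotope are \emph{generic} if any $n$ of the vectors are linearly independent.
\end{definition*}

Every zonotope is centrally symmetric and can be tiled by parallelepipeds~\cite{Shephard}.
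We often use the following \emph{sweeping} of a convex polytope $B$ along a vector $w$.
The sum $B+[0,w]$ is tiled by $B$ and the prisms $F+[0,w]$ over the facets $F$ whose outer normal has positive scalar product with $w$.
It is also tiled by $B+w$ and the prisms over the facets for which this product is negative.

\begin{definition*}
For $n\geq2$ we set
\[
z(n)=\begin{cases}2&\text{if $n$ is even,}\\ p&\text{if $n$ is a power of an odd prime $p$,}\\ 1&\text{otherwise.}\end{cases}
\]
\end{definition*}

We write $\nu_p$ for the $p$-adic valuation and $\ZZ_{(p)}=\{x\in\QQ:\nu_p(x)\geq0\}$.
By \emph{weak approximation}, $\QQ$ is dense in $\RR\times\prod_{p\in S}\QQ_p$ for every finite set $S$ of primes.

\section{Results}\label{sec:results}
In this section we construct the zonotopes.
Section~\ref{sec:signed} reduces the problem to signed dissections.
Section~\ref{sec:zones} passes from signed sums of parallelepipeds to zonotopes.
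Section~\ref{sec:products} shows that a product of two simplices is a signed sum of parallelepipeds and $p$-adically small simplices.
These three steps are combined in Section~\ref{sec:main}.

\subsection{Signed dissections}\label{sec:signed}
\begin{definition}
Let $\cP$ be the group generated by the indicator functions $[P]$ of rational polytopes, where functions that agree almost everywhere are identified.
The volume $\Vol$ extends to a homomorphism $\cP\to\QQ$, and $\sigma$ denotes the map $[P]\mapsto[-P]$.

For a prime $p$ and $e\in\ZZ$, let $\cI_{p,e}\subset\cP$ be generated by the rational simplices with $\Vol\in p^e\ZZ_{(p)}$.

A \emph{$k$-fold product} is a Minkowski sum of $k$ rational simplices of positive dimension whose direction spaces form a direct sum decomposition of $\RR^n$.
The $k$-fold products generate a subgroup $\cC_k\subset\cP$.
\end{definition}
All these subgroups are invariant under $\sigma$ and under rational translations.
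We have $\cC_1\supset\cC_2\supset\dots\supset\cC_n$, and $\cC_n$ is generated by the rational parallelepipeds.

For points of $\QQ^n$ we define the \emph{signed simplex}
\[
\langle v_0,\dots,v_n\rangle=\sgn\delta(v_0,\dots,v_n)\cdot[\conv(v_0,\dots,v_n)]\in\cP .
\]
It is zero if the simplex is \emph{degenerate}, that is, if $\delta=0$.
Let $C_*$ be the oriented chain complex of the abstract simplicial complex formed by all finite subsets of $\QQ^n$.
The following lemma is the rational version of a standard fact~\cite[Chapter~2]{Dupont}.
A proof is given in the appendix.

\begin{lemma}\label{lem:chains}
The kernel of the map $C_n\to\cP$ given by signed simplices is generated by $\partial C_{n+1}$ and the degenerate simplices.
\end{lemma}

In particular, moving one vertex has the effect
\begin{equation}\label{eq:move}
\langle v_0',v_1,\dots,v_n\rangle-\langle v_0,v_1,\dots,v_n\rangle
=\sum_{j=1}^n\pm\langle v_0,v_0',v_1,\dots,\widehat{v_j},\dots,v_n\rangle .
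\end{equation}

\begin{lemma}\label{lem:move}
\begin{enumerate}
\item[(a)] The class of $\langle v_0,\dots,v_n\rangle$ modulo $\cI_{p,e}$ is a locally constant function of the vertices in the $p$-adic topology.
\item[(b)] Let $n$ be odd and let $\Lambda\subset\QQ^n$ be a lattice whose bases have determinant $\pm\frac12$.
If a simplex $T$ has its vertices in $\Lambda$, then $(1+\sigma)[T]\in\cI_{2,0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We move the vertices one at a time.
Every simplex on the right of~\eqref{eq:move} has the edge vector $v_0'-v_0$.
Its determinant is $p$-adically small when this vector is, which gives~(a).

For~(b), we move each vertex $v_i$ to $-v_i$.
The simplices on the right of~\eqref{eq:move} have vertices in $\Lambda$ and an edge vector in $2\Lambda$, so their determinants are integers.
Hence, modulo $\cI_{2,0}$,
\[
\langle v_0,\dots,v_n\rangle\equiv\langle -v_0,\dots,-v_n\rangle=(-1)^n\sigma\langle v_0,\dots,v_n\rangle.\qedhere
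\]
\end{proof}

To remove the signs we use Zeeman's relative simplicial approximation theorem~\cite{Zeeman}.
Let $K$ and $X$ be finite simplicial complexes, and let $f\colon|K|\to|X|$ be a continuous map that is simplicial on a subcomplex $K_0$.
The theorem provides a subdivision $K'$ of $K$ that leaves $K_0$ undivided, and a simplicial map $K'\to X$ that agrees with $f$ on $K_0$.

\begin{proposition}\label{prop:positive}
Let $n\geq3$ and let $S$ be a finite set of primes.
Let $P$ be a rational convex polytope with $[P]\in\cI_{p,0}$ for all $p\in S$.
Then $P$ has a triangulation with rational vertices in which every simplex has $\Vol\in\ZZ_{(p)}$ for all $p\in S$, and every vertex on $\partial P$ is a vertex of $P$.
\end{proposition}
\begin{proof}
Let $K$ be a triangulation of $P$ using only the vertices of $P$, and let $c\in C_n$ be the sum of its positively oriented simplices.
For $p\in S$, let $X_p$ be the abstract simplicial complex on $\QQ^n$ whose faces are all sets of at most $n$ points and all sets of $n+1$ points with $\delta\in\ZZ_{(p)}$.
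The latter include the degenerate simplices.
Since the $(n-1)$-skeleton of $X_p$ is complete, $X_p$ is $(n-2)$-connected.

The identity on vertices gives a simplicial map from the sphere $\partial K$ to $X_p$.
By the assumption and Lemma~\ref{lem:chains}, the chain $c$ differs from a chain of $X_p$ by an element of $\partial C_{n+1}$.
So $\partial c$ is a boundary in $X_p$.
As $n-1\geq2$, the Hurewicz theorem shows that the map $\partial K\to X_p$ is null-homotopic.
It therefore extends to a continuous map from $P$ to a finite subcomplex of $X_p$.

Zeeman's theorem gives a subdivision $K'$ with $\partial K'=\partial K$ and a simplicial map $\lambda_p\colon K'\to X_p$ that fixes the boundary vertices.
We can use the same $K'$ for all $p\in S$ by treating the primes one after another.
Indeed, sending each vertex of a subdivision to a vertex of the smallest old simplex containing it is a simplicial map, and we compose the maps found earlier with it.

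By weak approximation, we replace every interior vertex $v$ of $K'$ by a rational point that is close to $v$ in $\RR^n$ and $p$-adically close to $\lambda_p(v)$ for each $p\in S$.
The first condition ensures that we still have a triangulation of $P$.
By the second, the determinant of each simplex is $p$-adically close to that of its image under $\lambda_p$, so it lies in $\ZZ_{(p)}$.
\end{proof}

\subsection{Labeled zonotopes}\label{sec:zones}
We now separate the combinatorics of a tiled zonotope from the vectors carried by its zones.
For $x,b_1,\dots,b_n\in\QQ^n$, the \emph{signed parallelepiped} is
\[
\Pi(x;b_1,\dots,b_n)=\sgn\det(b_1,\dots,b_n)\cdot\Big[x+\sum_i[0,b_i]\Big].
\]
It equals $\sum_{\pi}\sgn(\pi)\langle x,\,x+b_{\pi(1)},\,x+b_{\pi(1)}+b_{\pi(2)},\dots\rangle$, where $\pi$ runs over all permutations.
So Lemma~\ref{lem:move}(a) applies to it as well.

\begin{definition}
A \emph{labeled zonotope} $(r,g)$ consists of generic vectors $r_1,\dots,r_N\in\RR^n$, $N\geq n$, and arbitrary \emph{labels} $g_1,\dots,g_N\in\QQ^n$.
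For a set $J$ of $n-1$ indices, we write $r_J$ and $g_J$ for the corresponding vectors in increasing order.
For $k\notin J$ we set
\[
\varepsilon(J,k)=\sgn\det(r_J,r_k),\qquad
x(J,k)=\sum_{\substack{i<k,\ i\notin J\\ \varepsilon(J,i)=\varepsilon(J,k)}}g_i .
\]
The \emph{class} of $(r,g)$ is
\[
A(r,g)=\sum_{k=n}^N\ \sum_{J\subset\{1,\dots,k-1\}}\varepsilon(J,k)\,\Pi\big(x(J,k);g_J,g_k\big)\in\cP .
\]
\end{definition}

If $g$ is generic and its $n\times n$ minors have the same signs as those of $r$, then $A(r,g)$ is the indicator function of the zonotope generated by $g$.
Indeed, the terms with index $k$ are the prisms that appear when the zonotope generated by $g_1,\dots,g_{k-1}$ is swept along $g_k$.
For other labels, we have the same tiling with the vector of the $i$-th zone replaced by $g_i$.

\begin{lemma}\label{lem:pair}
Let $(r,g)$ be a labeled zonotope with $g_1+\dots+g_N=0$.
Append vectors $r_{N+1}=s$ and $r_{N+2}=s'$, keeping the list generic, with labels $b$ and $-b$.
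Then the class increases by
\[
\sum_J\varepsilon(J,N+1)\,(1+\sigma)\,\Pi\big(x(J,N+1);g_J,b\big),
\]
where $J$ runs over the $(n-1)$-subsets of $\{1,\dots,N\}$ such that the span of $r_J$ separates $s$ from $s'$.
\end{lemma}
\begin{proof}
New terms that involve both new indices vanish, since the labels $b$ and $-b$ are dependent.
Every $J\subset\{1,\dots,N\}$ contributes two new terms.
The first is $\varepsilon\,\Pi(x;g_J,b)$, where $\varepsilon=\varepsilon(J,N+1)$ and $x=x(J,N+1)$.

If $s$ and $s'$ lie on the same side of the span of $r_J$, the second term is $\varepsilon\,\Pi(x+b;g_J,-b)$, which cancels the first.
Otherwise $x(J,N+2)=-x-\sum_{j\in J}g_j$, because the old labels sum to zero.
The second term is then
\[
-\varepsilon\,\Pi\Big(-x-\sum_{j\in J}g_j;\,g_J,-b\Big)=\varepsilon\,\sigma\Pi(x;g_J,b).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:zonotope}
Let $n\geq2$ and $e\in\ZZ$.
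Let $S$ be a finite set of primes, and let $W_p\in\cC_n$ for $p\in S$.
Then there is a zonotope $Z$ with generic rational generators such that
\[
[Z]\equiv(1+\sigma)W_p\pmod{\cI_{p,e}}\qquad\text{for all }p\in S.
\]
\end{proposition}
\begin{proof}
First we show that a labeled zonotope with label sum zero can be extended, keeping the sum zero, so that its class increases by $\pm(1+\sigma)\Pi(x;b_1,\dots,b_n)$.
Here the sign and the parallelepiped are prescribed.

We append pairs $(s_j,s_j')$ for $j=0,\dots,n$, always keeping the list generic.
For $j<n$, we take $s_j'$ so close to $s_j$ that no hyperplane spanned by vectors preceding this pair separates them.
By Lemma~\ref{lem:pair}, these pairs do not change the class, whatever their labels are.
We choose $s_1,\dots,s_{n-1}$ so that their span $H$ separates $s_0$ from $s_0'$.
This is a non-empty open condition.

Distinct sets of $n-1$ vectors in a generic list span distinct hyperplanes.
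So we can take $s_n$ and $s_n'$ near a general point of $H$, separated by $H$ and by no other such hyperplane.
We put $s_n$ on the side of $H$ that gives the prescribed sign.
The pair $(s_0,s_0')$ gets the labels $y,-y$, and $(s_j,s_j')$ gets $b_j,-b_j$ for $j\geq1$.
By Lemma~\ref{lem:pair}, the class increases by $\pm(1+\sigma)\Pi(x';b_1,\dots,b_n)$.
Exactly one of $y$ and $-y$ occurs in the sum defining $x'$, so we can choose $y$ such that $x'=x$.

Now we start from a basis of $\RR^n$ with zero labels, and keep one labeling $g^p$ for each $p\in S$.
We apply the extension once for every parallelepiped in every $W_p$.
In the labelings for the other primes, the new vectors get the label zero, which does not change their classes.
This gives a single list $r$ with $A(r,g^p)=(1+\sigma)W_p$ for all $p\in S$.

Finally, we choose rational vectors $g_i$ that are close to $r_i$ in $\RR^n$ and $p$-adically close to $g_i^p$ for each $p\in S$.
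They generate a generic zonotope $Z$ with $[Z]=A(r,g)$.
Lemma~\ref{lem:move}(a) gives $A(r,g)\equiv A(r,g^p)$ modulo $\cI_{p,e}$.
\end{proof}

\subsection{Products of simplices}\label{sec:products}
Next we find elements of $\cC_n$ to which Proposition~\ref{prop:zonotope} can be applied.
We start with three classical congruences, compare~\cite{Hadwiger}.

\begin{lemma}\label{lem:hadwiger}
Let $n\geq2$, let $\Delta$ be a rational $n$-simplex, let $w\in\QQ^n$ and let $k$ be a positive integer.
Modulo $\cC_2$ we have
\[
[\Delta+w]\equiv[\Delta],\qquad [k\Delta]\equiv k[\Delta],\qquad [-\Delta]\equiv(-1)^{n-1}[\Delta].
\]
\end{lemma}
\begin{proof}
The first congruence follows by sweeping $\Delta$ along $w$.
For the others we may choose coordinates with $\Delta=\{1\geq y_1\geq\dots\geq y_n\geq0\}$.

Let $k\geq 2$, and cut $k\Delta$ according to the number $i$ of coordinates that exceed $1$.
The piece for $i=0$ is $\Delta$, the piece for $i=n$ is a translate of $(k-1)\Delta$, and the others are $2$-fold products.
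The second congruence follows by induction.

For $0\leq i\leq n$, let $B_i$ be the part of the unit cube where $y_1\geq\dots\geq y_i$ and $y_{i+1}\leq\dots\leq y_n$.
A general point lies in none of the $B_i$ or in exactly two consecutive ones.
Hence $\sum_i(-1)^i[B_i]=0$.
Here $B_0$ is a translate of $-\Delta$, we have $B_n=\Delta$, and the others are $2$-fold products.
\end{proof}

Let $\Delta+\Delta'$ be a $2$-fold product, with factors of dimensions $a$ and $b$.
Its staircase triangulation consists of $\binom{n}{a}$ simplices.
Each has $\Vol$ equal to the absolute determinant of the edge vectors at a vertex of $\Delta$ together with those at a vertex of $\Delta'$.
We call this number the \emph{determinant} of the product.

\begin{lemma}\label{lem:step}
If $n\geq3$, then $\cC_2\subset\cC_3+\cI_{p,e}$ for every prime $p$ and every $e\in\ZZ$.
\end{lemma}
\begin{proof}
All congruences in this proof are modulo $\cC_3+\cI_{p,e}$, which is a translation invariant subgroup.
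Consider a product $\Delta+\Delta'$ whose factors have dimensions $a\geq b$ and direction spaces $U$ and $U'$.
Note that $a\geq2$.

\emph{Step 1: the product is congruent to all its rational translates.}
For translations in $U$, we apply Lemma~\ref{lem:hadwiger} in $U$ and add $\Delta'$.
If $b\geq2$, the same works for $U'$ and we are done.

Let $b=1$, say $\Delta'=[0,w]$ and $\Delta=\conv(v_0,\dots,v_{n-1})$.
For a high power $t$ of $p$, we set
\[
\Delta^*=\conv(v_0+tw,v_1,\dots,v_{n-1}),\qquad T=\conv(\Delta\cup\Delta^*).
\]
Then $T$ is a simplex with $[T]\in\cI_{p,e}$, and all its facets except $\Delta$ and $\Delta^*$ are parallel to $w$.
Sweeping $T$ along $w$ gives
\[
[\Delta+\Delta']-[\Delta^*+\Delta']=[T]-[T+w]\equiv0 .
\]
So the class of $\Delta+\Delta'$ is also invariant under translations parallel to $\Delta^*$.
Together with $U$, these span $\RR^n$.

\emph{Step 2: the case $a>b$.}
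For every positive integer $k$ we have
\[
[k\Delta+\Delta']\equiv k[\Delta+\Delta']\equiv[\Delta+k\Delta'] .
\]
This follows from Lemma~\ref{lem:hadwiger} for a factor of dimension at least two, and from Step~1 for a segment.
Replacing $\Delta'$ by $k^{-1}\Delta'$, we get $[\Delta+\Delta']\equiv[k\Delta+k^{-1}\Delta']$.
The determinant of the latter product is $k^{a-b}$ times the original one.
If $k$ is a high power of $p$, this product lies in $\cI_{p,e}$.

\emph{Step 3: the case $a=b$.}
By Step~1 we may assume that $\Delta=\conv(0,x_1,\dots,x_a)$ and $\Delta'=\conv(0,y_1,\dots,y_a)$.
Let $\Delta''$ arise from $\Delta'$ by adding a non-zero rational vector $w\in U$ to one of the $y_j$.
Then $R=\conv(\Delta'\cup\Delta'')$ is a simplex of dimension $a+1$.
Addition maps the $(n+1)$-dimensional polytope $\Delta\times R$ onto $\Delta+R$, and its kernel is spanned by $(w,-w)$.

The images of the facets through which this direction enters $\Delta\times R$ tile $\Delta+R$.
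So do the images of the facets through which it leaves.
The facets $\Delta\times\Delta'$ and $\Delta\times\Delta''$ are of opposite kinds.
The other facets with first factor $\Delta$ are parallel to the kernel.
Each remaining facet maps to a null set or to a product with factors of dimensions $a-1$ and $a+1$.
By Step~2, we obtain $[\Delta+\Delta']\equiv[\Delta+\Delta'']$.

The class of the product is thus unchanged when a rational multiple of some $x_i$ is added to some $y_j$, and by symmetry also the other way round.
Commutators of these operations give the remaining elementary operations, so they generate $\mathrm{SL}_n(\QQ)$.
Hence the class depends only on $d=\det(x_1,\dots,x_a,y_1,\dots,y_a)$, and we denote it by $c(d)$.

Dividing the edge $[0,x_1]$ into $k$ equal parts gives $c(d)=k\,c(d/k)$.
Lemma~\ref{lem:hadwiger}, applied to $2\Delta$, gives $c(2^ad)=2c(d)$.
So $k=2^a-2>0$ satisfies $k\,c(d)=0$ for all $d$.
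Therefore $c(d)=k\,c(d/k)=0$.
\end{proof}

\begin{proposition}\label{prop:products}
We have $\cC_2\subset\cC_n+\cI_{p,e}$ for all $n\geq2$, all primes $p$ and all $e\in\ZZ$.
\end{proposition}
\begin{proof}
It suffices to show that $\cC_k\subset\cC_{k+1}+\cI_{p,e}$ for $2\leq k<n$.
A $k$-fold product has a factor of dimension at least two.
Together with a second factor, it forms a $2$-fold product in a rational affine subspace of dimension at least three.
We apply Lemma~\ref{lem:step} in this subspace with a large exponent $e'$, and add the remaining factors.
The $3$-fold products become $(k+1)$-fold products.
By staircase triangulations, the small simplices become elements of $\cI_{p,e}$ if $e'$ is large enough.
\end{proof}

\subsection{The main theorem}\label{sec:main}
We need one suitable element of $\cC_2$ for each prime.

\begin{lemma}\label{lem:seed}
For every $n\geq3$ and every prime $p$, there is $C_p\in\cC_2$ such that
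\[
(1+\sigma)C_p\in\cI_{p,0}\qquad\text{and}\qquad \nu_p(2\Vol C_p)=\nu_p(z(n)).
\]
\end{lemma}
\begin{proof}
Let $\Delta_a$ denote the simplex in $\RR^a$ spanned by the origin and the unit vectors.

If $n$ is even, we take $C_p=[\Delta_n]-[\frac12\Delta_n]+[-\frac12\Delta_n]$.
It lies in $\cC_2$ by Lemma~\ref{lem:hadwiger}.
Moreover, $(1+\sigma)C_p=[\Delta_n]+[-\Delta_n]$ and $2\Vol C_p=2$.

If $n$ is odd and $p=2$, we take $C_2=[\Delta_{n-1}\times[0,\frac12]]$.
This prism has a triangulation with vertices in $\ZZ^{n-1}\times\frac12\ZZ$, so Lemma~\ref{lem:move}(b) applies.
Moreover, $2\Vol C_2=n$ is odd.

If $n$ and $p$ are odd, we take $C_p=[\Delta_a\times\Delta_{n-a}]\in\cI_{p,0}$, which has volume $\binom na$.
If $n$ is a power of $p$, we choose $a=n/p$.
Otherwise we choose $a=p^{\nu_p(n)}$.
By Kummer's theorem on carries, $\nu_p\binom na$ equals $1$ in the first case and $0$ in the second.
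\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] The size of every equidissection of a zonotope in $\RR^n$ is a multiple of $z(n)$.
\item[(b)] Every sufficiently large multiple of $z(n)$ is the size of an equidissection of some zonotope in $\RR^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(a) follows from Theorem~\ref{thm:divisibility} below.
For $n=2$, the square proves~(b).
Let $n\geq3$ and let $S$ be the set of primes $p\leq n$.

\emph{The primes in $S$.}
For $p\in S$, we take $C_p$ from Lemma~\ref{lem:seed}.
Proposition~\ref{prop:products} gives $W_p\in\cC_n$ with $W_p\equiv C_p$ modulo $\cI_{p,2}$.
Proposition~\ref{prop:zonotope} then gives a generic rational zonotope $Z$ with $[Z]\equiv(1+\sigma)C_p$ modulo $\cI_{p,2}$ for all $p\in S$.
Since $\nu_p(z(n))\leq1$, we have
\[
[Z]\in\cI_{p,0}\qquad\text{and}\qquad\nu_p(\Vol Z)=\nu_p(z(n))\qquad(p\in S).
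\]
We fix a triangulation of $Z$ as in Proposition~\ref{prop:positive}.

Let the generators of $Z$ and the interior vertices of the triangulation be the columns of a matrix, with rows $x^1,\dots,x^n\in\QQ^M$.
Every boundary vertex is a sum of generators.
So the determinant of each positively oriented simplex $T$ is a multilinear function $d_T(x^1,\dots,x^n)$ with integer coefficients.

A small real change of the matrix preserves the combinatorial type of $Z$ and changes each facet by an affine map.
It therefore gives a triangulation of a zonotope again.
The same holds if rows are multiplied by positive numbers.
Let $\Omega$ be the open set of matrices obtained by these two operations.
On $\Omega$, and hence identically, we have
\[
\sum_Td_T=n!\,\omega ,
\]
where $\omega$ is the sum of the $n\times n$ minors of the generators, with constant signs.
This is an alternating $n$-form in the rows whose non-zero coefficients are $\pm1$.

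We call a rational matrix in $\Omega$ \emph{good} if $d_T\in\ZZ_{(p)}$ for all $T$ and $\nu_p(n!\,\omega)=\nu_p(z(n))$, for all $p\in S$.
Our matrix is good.
We multiply $x^2,\dots,x^n$ by a common denominator $D$ and divide $x^1$ by $D^{n-1}$.
The matrix stays good, and $x^2,\dots,x^n$ are now integral.

\emph{The other primes.}
We modify $x^n,\dots,x^2$ in turn, keeping them integral and the matrix good, so that each of the forms
\[
\omega_k=\omega(\,\cdot\,,\dots,\cdot\,,x^{k+1},\dots,x^n)
\]
is non-zero modulo every prime $q\notin S$.
This holds for $\omega_n=\omega$.
Suppose that it holds for some $k\geq2$, and consider the linear map $B\colon v\mapsto\omega_k(\,\cdot\,,\dots,\cdot\,,v)$.
A non-zero alternating $k$-form has a kernel of codimension at least $k$.
So $B$ has rank at least two modulo every $q\notin S$.

By the Smith normal form, $\ZZ^M$ has a basis $e_1,\dots,e_M$ with the following property:
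if $q\notin S$ does not divide both of the first two coordinates of $v$, then $Bv\not\equiv0$ modulo $q$.
After a unimodular change of $e_1$ and $e_2$, the second coordinate of $x^k$ is zero.
We replace $x^k$ by
\[
(1+tQ)x^k+Qe_2,
\]
where $Q$ is a high power of $\prod_{p\in S}p$ and then $t$ is a large integer.
The new row is $p$-adically close to the old one for $p\in S$.
Up to a positive factor, it is also close to it in $\RR^M$.
So the matrix stays good.
The second coordinate of the new row is $Q$, so $\omega_{k-1}$ has the required property.

\emph{All large multiples.}
We now fix $x^2,\dots,x^n$ and vary the first row in the group
\[
\Gamma=\{x\in\QQ^M: d_T(x,x^2,\dots,x^n)\in\ZZ\text{ for all }T\}\supset\ZZ^M .
\]
The linear form $n!\,\omega_1$ maps $\Gamma$ onto $\gamma\ZZ$ for some positive integer $\gamma$.
By the previous step, all prime factors of $\gamma$ lie in $S$.
Since the matrix is good, $\Gamma$ contains a multiple $x^0$ of $x^1$ by a positive integer that has no prime factor in $S$.
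The positive integer $m_0=n!\,\omega_1(x^0)$ satisfies $\nu_p(m_0)=\nu_p(z(n))$ for $p\in S$.
Hence $\gamma$ divides $z(n)$, and $z(n)$ divides $m_0$.
We choose $x^*\in\Gamma$ with $n!\,\omega_1(x^*)=z(n)$.

Write a multiple $m$ of $z(n)$ as $m=km_0+lz(n)$ with $0\leq l<m_0$.
If $m$ is large, the first row $kx^0+lx^*$ gives a matrix in $\Omega$.
This matrix defines a triangulation of a zonotope in which the values of $\Vol$ are positive integers with sum $m$.
So this zonotope has an equidissection of size $m$.
\end{proof}

\section{Centrally symmetric polytopes and divisibility}\label{sec:sym}
In this section we prove Theorem~\ref{thm:main}(a).
The coordinates are now arbitrary real numbers.
We attach an additive invariant to simplices, reduce it modulo a valuation, and recover determinants from the reduction.

\begin{definition}
A \emph{flag} over a field $\kappa$ is a chain of linear subspaces $F_1\subset\dots\subset F_n=\kappa^n$ with $\dim F_j=j$.
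For a basis $e=(e_1,\dots,e_n)$, let $F(e)$ be the flag spanned by its initial segments, and define the formal sum
\[
\{e\}=\sum_{\pi}\sgn(\pi)\,F(e_{\pi(1)},\dots,e_{\pi(n)}).
\]
Let $T=(v_0,\dots,v_n)$ be a non-degenerate simplex in $\kappa^n$ and let $F$ be a flag.
The function $\mu_F(T)\colon\kappa^n\to\ZZ$ vanishes away from the vertices, and its value at $v_i$ is the coefficient of $F$ in $(-1)^i\{(v_j-v_i)_{j\neq i}\}$.
\end{definition}

Equivalently, each permutation $\pi$ of $\{0,\dots,n\}$ contributes $\sgn(\pi)$ at the point $v_{\pi(0)}$ for the flag $F(v_{\pi(1)}-v_{\pi(0)},\dots,v_{\pi(n)}-v_{\pi(0)})$.
Exchanging $\pi(0)$ and $\pi(1)$ keeps the flag and changes the sign.
Hence the values of $\mu_F(T)$ sum to zero.

\begin{lemma}\label{lem:additive}
Let $P\subset\RR^n$ be dissected into simplices $T$, ordered so that $\delta(T)>0$, and let $\mu_F(P)=\sum_T\mu_F(T)$.
\begin{enumerate}
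\item[(a)] If $P=-P$, then $\mu_F(P)(-v)=(-1)^n\mu_F(P)(v)$ for all $v$.
\item[(b)] If $P$ is a zonotope and $n\geq2$, then $\sum_v\mu_F(P)(v)\,v=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a positively oriented basis with $F(f)=F$.
For a polytope $B$ with indicator function $\mathbf 1_B$ and for small $\eta>0$, consider
\begin{equation}\label{eq:local}
\sum_{s\in\{\pm1\}^n}s_1\cdots s_n\,\mathbf 1_B\big(v+s_1\eta f_1+s_2\eta^2f_2+\dots+s_n\eta^nf_n\big).
\end{equation}
These points avoid any given finite set of hyperplanes when $\eta$ is small, so the sum is additive under tilings.

Let $B$ be convex, and sum over $s_n$ first.
The terms cancel unless $v+F_{n-1}$ is the hyperplane of a facet.
In that case we get the corresponding sum for this facet, multiplied by the sign for which $\pm f_n$ points into $B$.
By induction, \eqref{eq:local} vanishes unless $v,v+F_1,\dots,v+F_{n-1}$ are the affine hulls of a chain of faces.
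If they are, it equals the orientation of the inward directions along this chain.
For $B=T$ this is $\mu_F(T)(v)$.
So $\mu_F(P)(v)$ is given by~\eqref{eq:local} with $B=P$, and~(a) follows.

For a parallelepiped, the function~\eqref{eq:local} is either zero, or it takes the values $\pm1$ on the vertices, with opposite signs at the ends of each edge.
Its first moment vanishes for $n\geq2$.
Since a zonotope is tiled by parallelepipeds, we get~(b).
\end{proof}

We extend the $p$-adic absolute value to a non-archimedean absolute value $|\cdot|$ on $\RR$, as in~\cite{Monsky70,Mead}.
Let $\cO$ be its valuation ring, $\mm$ the maximal ideal and $\kappa=\cO/\mm$ the residue field.
We set $L=\cO^n$ and $\|x\|=\max_i|x_i|$, and denote reduction modulo $\mm$ by a bar.
The reduction $\bar U$ of a subspace $U\subset\RR^n$ is the image of $U\cap L$ in $\kappa^n$.
It has the same dimension as $U$, so flags reduce to flags.
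For a flag $\Phi$ over $\kappa$ and a real simplex or polytope, we write $\mu_\Phi=\sum_{\bar F=\Phi}\mu_F$.

\begin{lemma}\label{lem:reduce}
Let $e$ be a basis of $\RR^n$ with all $\|e_i\|=1$.
The reduction of $\{e\}$ is $\{\bar e\}$ if $\bar e$ is a basis, and zero otherwise.
\end{lemma}
\begin{proof}
The first case is clear.
In the second, we fix a flag $\Phi$ and let $h(i)$ be the least $j$ with $\bar e_i\in\Phi_j$.
If a permutation $\pi$ gives a flag that reduces to $\Phi$, then $h(\pi(j))\leq j$ for all $j$.
Equality cannot hold throughout, because $\bar e$ is dependent.
Let $j$ be the first index with $l:=h(\pi(j))<j$, and exchange $\pi(l)$ and $\pi(j)$.
For $i<j$, the reductions of the first $i$ vectors still span $\Phi_i$.
For $i\geq j$, the span of the first $i$ vectors is unchanged.
This defines a sign-reversing involution on the permutations that contribute to $\Phi$.
\end{proof}

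We call a simplex $T$ with $\delta(T)=1$ \emph{primitive} if all its edge vectors lie in $L$.
Then the edge vectors at each vertex form a basis of $L$, and the vertices lie in a coset $x+L$.
By Lemma~\ref{lem:reduce}, the map $v\mapsto\overline{v-x}$ carries $\mu_\Phi(T)$ to $\mu_\Phi(\bar T)$, where $\bar T$ is the image of $T$.

\begin{lemma}\label{lem:cluster}
If $\delta(T)=1$ and $T$ is not primitive, then all functions $\mu_\Phi(T)$ are supported in one coset of $\mm L$.
\end{lemma}
\begin{proof}
Call a vertex \emph{regular} if its edge vectors, scaled to norm one, reduce to a basis.
By Lemma~\ref{lem:reduce}, only regular vertices lie in the supports.
At a regular vertex, the product of the norms of the edge vectors is $|\delta(T)|=1$.

Suppose that $v_0$ is regular and let $\rho_j=\|v_j-v_0\|$.
Then $\|v_i-v_j\|=\max(\rho_i,\rho_j)$ for distinct $i,j\geq1$.
If $v_i$ is regular too, then
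\[
\rho_i\prod_{j\neq i}\max(\rho_i,\rho_j)=1=\prod_j\rho_j,
\]
so $\rho_i=\min_j\rho_j$.
This minimum is less than one, since otherwise all $\rho_j$ equal one and $T$ is primitive.
Hence $v_i\in v_0+\mm L$.
\end{proof}

Let $\kappa'=\kappa(u_1,\dots,u_n)$ be the field of rational functions and $u(x)=\sum_i u_ix_i$.
The next lemma is Lawrence's formula~\cite{Lawrence}, in a form that is valid in any characteristic.

\begin{lemma}\label{lem:lawrence}
There are weights $\chi(\Phi)\in\kappa'$ such that
\[
\sum_\Phi\chi(\Phi)\sum_v\mu_\Phi(T)(v)\,f(u(v))=(-1)^n\delta(T)
\]
for every non-degenerate simplex $T$ in $\kappa^n$ and every monic polynomial $f$ of degree $n$ over $\kappa'$.
\end{lemma}
\begin{proof}
For each non-zero subspace $U\subset\kappa^n$, we choose $\xi_U\in U\otimes\kappa'$ with $u(\xi_U)=1$.
We set $\chi(\Phi)=\det(\xi_{\Phi_1},\dots,\xi_{\Phi_n})$.

Let $e$ be a basis and $w_i=e_i/u(e_i)$.
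For the span $U$ of $\{e_i:i\in I\}$, we write $\xi_U=\sum_{i\in I}c_{I,i}w_i$, so that $\sum_{i\in I}c_{I,i}=1$.
By triangularity,
\[
\chi(\{e\})=\det(w)\sum_\pi\prod_{j=1}^nc_{\{\pi(1),\dots,\pi(j)\},\pi(j)} .
\]
Grouping the terms by $\pi(n)$ and using induction, we see that the sum equals one.
Hence $\chi(\{e\})=\det(e)/\prod_iu(e_i)$.
The left-hand side in the lemma is therefore
\[
\delta(T)\sum_i\frac{f(u(v_i))}{\prod_{j\neq i}\big(u(v_j)-u(v_i)\big)},
\]
which is $(-1)^n\delta(T)$ by Lagrange interpolation.
\end{proof}

\begin{theorem}\label{thm:divisibility}
Let a polytope $P\subset\RR^n$ have an equidissection of size $m$.
\begin{enumerate}
\item[(a)] If $n$ is even and $P$ is centrally symmetric, then $m$ is even.
\item[(b)] If $n>1$ is a power of an odd prime $p$ and $P$ is a zonotope, then $p$ divides $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
In~(a) we take $p=2$ and put the center at the origin.
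We sort the simplices by the $\cO$-module spanned by their edge vectors, and show that each group has a size divisible by $p$.
Fix a group.
After a linear map, the edge vectors at a vertex of one of its members are the unit vectors.
All simplices can then be ordered so that $\delta=1$, and the group consists of the primitive ones.
Let $m'$ be their number.

(a) We construct an even function $\varphi\colon\RR^n\to\kappa'$ with $\varphi(0)=0$.
On each coset $x+L$ it will have the form $\varphi(x+y)=f(u(\bar y))$, with a monic polynomial $f$ of degree $n$.
For each pair of distinct opposite cosets $\pm x+L$, we fix $x$ and set
\[
\varphi(\pm(x+y))=u(\bar y)^n\qquad(y\in L).
\]
For each coset with $2x\in L$, we fix $x$, taking $x=0$ for $L$ itself, and set
\[
\varphi(x+y)=\Big(u(\bar y)\big(u(\bar y)+u(\overline{2x})\big)\Big)^{n/2}\qquad(y\in L).
\]
Negating $x+y$ replaces $y$ by $-2x-y$.
In characteristic two this exchanges the two factors, so $\varphi$ is even.

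Consider the element $\sum_\Phi\chi(\Phi)\sum_v\mu_\Phi(T)(v)\varphi(v)$ of $\kappa'$.
For primitive $T$ it equals $1$ by Lemma~\ref{lem:lawrence}.
For the other simplices it vanishes, since $\varphi$ is constant on the support of $\mu_\Phi(T)$ by Lemma~\ref{lem:cluster} and the values of $\mu_\Phi(T)$ sum to zero.
Hence, in $\kappa'$,
\[
m'=\sum_\Phi\chi(\Phi)\sum_v\mu_\Phi(P)(v)\varphi(v).
\]
By Lemma~\ref{lem:additive}(a), the terms for $v$ and $-v$ are equal, and the term for $v=0$ vanishes.
So $m'$ is even.

(b) Let $b_\Phi(T)=\sum_v\mu_\Phi(T)(v)\,v$.
The coefficients sum to zero, so this vector lies in $\mm L$ if $T$ is not primitive, by Lemma~\ref{lem:cluster}.
If $T$ is primitive, it lies in $L$ and reduces to $b_\Phi(\bar T)$.
Lemma~\ref{lem:additive}(b) now gives $\sum_{T\text{ primitive}}b_\Phi(\bar T)=0$ for every $\Phi$.
Since $n$ is a power of the characteristic, the map $x\mapsto u(x)^n$ is additive.
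We apply it, multiply by $\chi(\Phi)$ and sum over $\Phi$.
By Lemma~\ref{lem:lawrence}, the result is $(-1)^nm'=0$ in $\kappa'$.
\end{proof}

\section{Application to odd equidissections}\label{sec:app}
Since $z(n)<n!$ for $n\geq3$, Mead's theorem does not extend to zonotopes in any of these dimensions.
In $\RR^3$, the size is always a multiple of $3$, and all large odd multiples of $3$ occur.
In $\RR^4$, all large even numbers occur, although the cube needs a multiple of $24$.
In $\RR^{15}$, every sufficiently large integer occurs.
For parity we get the following answer.

\begin{corollary}
For $n\geq2$, the following statements are equivalent:
\begin{enumerate}
\item no centrally symmetric polytope in $\RR^n$ has an equidissection of odd size,
\item no zonotope in $\RR^n$ has an equidissection of odd size,
\item $n$ is even.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement implies the second, and the third implies the first by Theorem~\ref{thm:divisibility}(a).
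If $n$ is odd, then $z(n)$ is odd, so the second statement fails by Theorem~\ref{thm:main}(b).
\end{proof}

If we ask only for central symmetry and convexity, eight vertices suffice in $\RR^3$.
Let $w=(\frac12,\frac12,\frac12)$ and
\[
P=\conv(\pm e_1,\pm e_2,\pm e_3,\pm w).
\]
This is the octahedron with the tetrahedra $T=\conv(e_1,e_2,e_3,w)$ and $-T$ attached to opposite faces.
The octahedron consists of eight simplices with $\Vol=1$, and $\Vol T=\frac12$.
Lemma~\ref{lem:move}(b) for the lattice $\ZZ^3+\ZZ w$ gives $[P]\in\cI_{2,0}$.
By Proposition~\ref{prop:positive}, $P$ has a triangulation whose values of $\Vol$ have an odd common denominator $D$.
Since $\Vol P=9$, it has an equidissection of the odd size $9D$.

\begin{remark}
Our zonotopes have many generators, and the proof gives no explicit threshold in Theorem~\ref{thm:main}(b).
We do not determine which small multiples of $z(n)$ occur.
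\end{remark}

\appendix
\section{Verification of the chain description}
\begin{proof}[Proof of Lemma~\ref{lem:chains}]
Degenerate simplices map to zero by definition.
Any $n+2$ points of $\QQ^n$ are the images of the vertices of an $(n+1)$-simplex under an affine map.
If this map is not onto $\RR^n$, all facets have degenerate images.
Otherwise, a general fiber that meets the simplex enters through one facet and leaves through another, and these two facets contribute with opposite signs.
So $\partial C_{n+1}$ maps to zero.

Conversely, let $c$ be a chain of non-degenerate simplices that maps to zero.
We triangulate the complex of bounded cells of the arrangement of all their facet hyperplanes, using rational vertices.
This gives a geometric simplicial complex $K$ in which every face of every simplex $T$ of $c$ is a union of simplices.

Consider two chain maps from the chain complex of $T$ to $C_*$: the inclusion, and the subdivision $\operatorname{sd}$ induced by $K$.
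Both are carried by the acyclic carrier that assigns to a face the complex of all finite sets of rational points in that face.
So there is a chain homotopy $h$ with the same carrier, and
\[
\operatorname{sd}T-T=\partial hT+h\partial T .
\]
The simplices in $h\partial T$ lie in facets of $T$, so they are degenerate.
Thus $c$ agrees with $\operatorname{sd}c$ modulo boundaries and degenerate simplices.
The chain $\operatorname{sd}c$ maps to zero in $\cP$, and the $n$-simplices of $K$ have disjoint interiors.
Hence $\operatorname{sd}c=0$.
\end{proof}

\end{document}
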